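\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathsf G}
\newcommand{\m}{\mathsf m}
\newcommand{\T}{\mathcal T}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cartan connections for $2$-nondegenerate CR structures]{Canonical Cartan connections for $2$-nondegenerate CR structures with regular symbol}
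\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porter and Zelenko assigned an absolute parallelism to every $2$-nondegenerate CR structure of hypersurface type whose symbol is regular and has a finite-dimensional bigraded prolongation. They left open whether a canonical Cartan connection exists. We construct one for every regular symbol whose trace form on the Levi kernel is nondegenerate, with no restriction on the dimension, the signature or the rank of the kernel. This covers all pseudoconvex regular symbols. We also show that the general answer is negative. For a large class of regular symbols there is no canonical Cartan connection of any finite-dimensional type. When the Levi kernel has rank one, we decide the question for all regular symbols but one, which occurs in dimension $9$: apart from it, a canonical Cartan connection modeled on the bigraded prolongation exists if and only if the symbol is not nilpotent.
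\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
Let $H\subset\C TM$ be a smooth CR structure of hypersurface type. Thus $H$ is involutive, $H\cap\ov H=0$, and $D=\Re(H\oplus\ov H)$ has corank one. We assume that the kernel $K\subset H$ of the Levi form has constant positive rank, and we write
\[
E=H/K,\qquad N=TM/D,\qquad K_\R=\Re(K\oplus\ov K),\qquad s=\operatorname{rank}E.
\]
Bracketing with a section $v$ of $K$ induces a tensorial map $\ad_v:\ov E\to E$. The structure is \emph{$2$-nondegenerate} if $v\mapsto\ad_v$ is injective at every point. The Levi form and the operators $\ad_v$ make up the \emph{CR symbol} $\g^0$, whose isomorphism class we always assume to be constant. A symbol is \emph{regular} if it is a Lie algebra. In that case it has a flat model and a bigraded universal prolongation $\g$. The definitions are recalled in sections \ref{symsec} and \ref{mainsec}.

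\subsection{Absolute parallelisms and Cartan connections}
Our starting point is the following result.

\begin{thm}[Porter--Zelenko, {\cite[Theorem 3.2]{PZ}}]\label{PZthm}
Let $\g^0$ be regular, with $\dim\g<\infty$. Every CR structure with symbol $\g^0$ carries a canonical absolute parallelism on a bundle of dimension $\dim\g$. Its symmetry algebra has dimension at most $\dim\g$. Equality characterizes the flat model, whose symmetry algebra is $\Re\g$.
\end{thm}

In the Levi-nondegenerate case one has more than a parallelism. The bundle is principal and the parallelism is equivariant, so it is a Cartan connection. This is what provides tractor bundles, invariant differentiation, holonomy and distinguished curves \cite{CS}. Whether Theorem \ref{PZthm} can be strengthened in this way is left open in \cite[\S1.3]{PZ}.

For $\dim M=5$ a Cartan connection was found by Medori and Spiro \cite{MS}, while the parallelism of Isaev and Zaitsev is in general not one \cite[Theorem 4.1]{IZ}. Gregorovi\v c classified the symbols with simple $\g$ in \cite{G1}. In \cite{G2} he obtained a Cartan connection for them from a parabolic geometry on the leaf space of $K_\R$, except when $\g=\mathfrak{sp}(2s+2,\C)$. The exception is the case in which $K$ has the largest possible rank $s(s+1)/2$. There the CR structure need not come from the leaf space, and \cite{G1} gives a parallelism equivariant under the reductive part of the isotropy group. Parallelisms have since been constructed for many non-regular symbols \cite{SZ1}, and \cite{DZ} proves a general finiteness theorem for the related generalized pseudo-product structures. These results do not address equivariance.

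\subsection{Description of main results}
We call a regular symbol \emph{semisimple} if the Hermitian form $\tr(\ad_v\ad_{\bar v'})$ on $K$ is nondegenerate. This is automatic when the Levi form is semidefinite, and also when $K$ has the largest possible rank.

Our main result, Theorem \ref{main}, states that \emph{every CR structure with a semisimple symbol has a canonical $\Re\g$-valued Cartan connection}. No finiteness hypothesis is needed, because $\g$ turns out to be either equal to $\g^0$ or simple. The connection is new when $\g=\g^0$ and when $\g=\mathfrak{sp}(2s+2,\C)$ with $s\ge2$. For the other simple algebras we include a short proof along the lines of \cite{G2}.

One would like to remove semisimplicity, and Theorem \ref{neg} shows that this is impossible. The obstruction is not tied to a normalization procedure, and often not even to the algebra $\g$. For many regular symbols, \emph{no Cartan connection of any fixed finite-dimensional type can be attached invariantly to all structures with that symbol}. Among them, in every dimension $\ge9$, are the symbols of the most symmetric models with rank one kernel found in \cite{PZ,SZ2}.

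When $K$ has rank one, a regular symbol is either non-nilpotent or is described by a nilpotent antilinear operator with $n_j$ Jordan blocks of size $j\le3$ \cite[\S4]{PZ}. The outcome is as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
symbol & canonical Cartan connection\\ \hline
non-nilpotent & exists\\
$n_3=0$, $n_1+n_2\ge2$ & none, of any type\\
$n_3=1$, $n_2=0$, $n_1\ge1$ & none, of any type\\
$n_3\ge1$, $n_2+n_3\ge2$ & none adapted to $\g$\\
$(n_1,n_2,n_3)=(0,1,0)$ & none adapted to $\g$\\
$(n_1,n_2,n_3)=(0,0,1)$ & not decided here\\ \hline
\end{tabular}
\end{center}

\noindent For kernels of higher rank we do not claim that semisimplicity is necessary. Our proofs do not use Theorem \ref{PZthm}.

\section{Regular and semisimple CR symbols}\label{symsec}

The bracket of vector fields makes $\g_-=\g_{-2,0}\oplus\g_{-1,1}\oplus\g_{-1,-1}=\C N_x\oplus E_x\oplus\ov E_x$ a Heisenberg algebra. The operators $\ad_v$ and their conjugates, extended by zero, form spaces $\g_{0,2}$ and $\g_{0,-2}$ of derivations of $\g_-$. Let $\g_{0,0}$ consist of the derivations that preserve the bigrading and normalize $\g_{0,\pm2}$. The symbol $\g^0$ is the sum of these six spaces, equipped with complex conjugation. We denote its (real) automorphism group by $G_{0,0}$, and the principal $G_{0,0}$-bundle of isomorphisms onto the symbols at points of $M$ by $P^0$. The element $I\in\g_{0,0}$ acts on $\g_{i,j}$ as multiplication by $j$.

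Put $V=\g_{-1,1}$ and fix a real generator $T$ of $\g_{-2,0}$. Identify $\g_{-1,-1}$ with $V^*$ by $[y,p]=p(y)T$. Then
\[
A:=\g_{0,2}\subset S^2V,\qquad B:=\g_{0,-2}\subset S^2V^*.
\]
We regard symmetric tensors both as bilinear forms and as maps $V^*\to V$ or $V\to V^*$. We write $yy'=\frac12(y\otimes y'+y'\otimes y)$, and a dot denotes the action of $\mathfrak{gl}(V)$ on tensors. The \emph{support} of a space of maps is the sum of their images. By \cite[\S2]{PZ}, the symbol is regular if and only if
\begin{equation}\label{reg}
aba\in A,\qquad bab\in B\qquad(a\in A,\ b\in B).
\end{equation}
Let $\G\subset\mathrm{GL}(V)$ be the stabilizer of $A$ and $B$.

\begin{definition}
A regular symbol is \emph{semisimple} if the pairing $\tr(ab)$ on $A\times B$ is nondegenerate.
\end{definition}

Let $h$ be the Levi form on $V$, linear in the first argument. A tensor $a\in S^2V$ defines an $h$-self-adjoint antilinear operator $\mathsf a:y\mapsto a(h(\cdot,y))$, and $a\bar a$ is a fixed nonzero multiple of $\mathsf a^2$. If $h$ is definite, then $\tr\mathsf a^2>0$ for $a\neq0$, so a regular symbol is semisimple. If $A=\C a$, regularity means that $\mathsf a^3=\alpha\mathsf a$, and then $\tr\mathsf a^2=\alpha\operatorname{rank}\mathsf a$. So in rank one, semisimple means non-nilpotent.

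\begin{lem}\label{ss}
Let $\g^0$ be semisimple.
\begin{enumerate}
\item The Lie algebra $\mathfrak s=A\oplus[A,B]\oplus B$ is semisimple.
\item There is a positive definite Hermitian product on $V$ for which $A^\dagger=B$. In particular, $\G$ is self-adjoint and hence reductive.
\item A $\G$-submodule of $B$ and its orthogonal complement have orthogonal supports.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak r$ be the radical of $\mathfrak l=\mathfrak s+\C I\subset\mathfrak{sp}(\g_{-1})$. The space $[\mathfrak l,\mathfrak r]$ is trace-orthogonal to $\mathfrak l$ and contains $\mathfrak r\cap(A+B)$. So this intersection is zero. Hence $\mathfrak r$ commutes with $A$, $B$ and $I$, and $\mathfrak s=[\mathfrak l,\mathfrak l]$ is semisimple.

Choose a compact form of $\mathfrak s$ containing the $\mathfrak s$-component of $iI$. Together with $iI$ it generates a compact subgroup of $\mathrm{Sp}(\g_{-1})$. This subgroup commutes with an antilinear automorphism $j$ of $\g_-$ such that $jT=T$, $j^2=-1$ on $\g_{-1}$, and $[w,jw]=|w|^2T$ defines a positive product. The map $j$ normalizes $\mathfrak s$ and interchanges $V$ with $V^*$. This gives (2).

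For (3), let $b_1$ lie in the submodule and $b_2$ in its complement. Then $\tr([b_1^\dagger,b_2]x)=\tr(b_1^\dagger[b_2,x])=0$ for all $x\in[A,B]$. Taking $x=[b_1^\dagger,b_2]^\dagger$ gives $b_1^\dagger b_2=0$.
\end{proof}

For a semisimple symbol we fix this product. Let $a_\gamma$ be an orthonormal basis of $A$, and put $b^\gamma=a_\gamma^\dagger$ and $Q=\sum a_\gamma b^\gamma\ge0$. Define
\[
A'=\{n\in S^2V:\ \tr(nb)=0\text{ and }bnb=0\text{ for all }b\in B\},
\]
and let $\pi:S^2V\to A'$ be the orthogonal projection. It is $\G$-equivariant and kills $A$. If $n$ annihilates $B$, then $\tr(a\,bnb)=\tr(n\,bab)=0$ for $a\in A$. Therefore
\begin{equation}\label{Aprime}
\{n:\ bnb\in B\ \text{for all }b\in B\}=A\oplus A',\qquad bnb'=-b'nb\quad(n\in A',\ b,b'\in B).
\end{equation}

\section{Universal prolongation and existence of Cartan connections}\label{mainsec}

Let $\g^0$ be regular, and let $\widetilde\g_1$ be the space of degree one derivations $\g_-\to\g^0$. Following \cite[\S3]{PZ}, set
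\begin{equation}\label{g1}
\g_{1,-1}=\{F\in\widetilde\g_{1,-1}:\ [F,B]=0,\ [[F,A],A]=0\},\qquad\g_{1,1}=\ov{\g_{1,-1}}.
\end{equation}
The bigraded universal prolongation $\g=\bigoplus\g_i$ is the Tanaka prolongation of $\g^0\oplus\g_1$, where $\g_1=\g_{1,-1}\oplus\g_{1,1}$. No nonzero element of nonnegative degree commutes with $\g_{-1}$. When $\dim\g<\infty$, put
\[
\g_+=\bigoplus_{i>0}\g_i,\qquad P=G_{0,0}\ltimes\exp\Re\g_+,\qquad\p=\operatorname{Lie}P.
\]
The subalgebra $V+A+\C\p$ defines a CR structure with symbol $\g^0$ on the local homogeneous space of $(\Re\g,\p)$. This is the flat model.

\begin{definition}
A Cartan connection $(\mathcal G\to M,\omega)$ of type $(\Re\g,P)$ is \emph{adapted} if each of its frames $\Re\g/\p\to T_xM$ carries $V+A$ onto $H_x$ and $A$ onto $K_x$, and induces an isomorphism of symbols. A Cartan connection of any type is \emph{invariant} if every infinitesimal CR symmetry lifts to an infinitesimal automorphism. An assignment of Cartan connections to all structures with symbol $\g^0$ is \emph{canonical} if it is functorial for local CR diffeomorphisms and depends smoothly on a finite jet of $H$.
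\end{definition}

Canonical connections are in particular invariant. An adapted connection determines $H$, so a canonical adapted connection solves the equivalence problem.

\begin{thm}\label{main}
Let $\g^0$ be a semisimple symbol, for instance any pseudoconvex regular symbol.
\begin{enumerate}
\item The algebra $\g$ is finite-dimensional. It is either equal to $\g^0$ or simple.
\item The CR structures with symbol $\g^0$ have a canonical adapted Cartan connection.
\item Its curvature vanishes if and only if the structure is locally flat, and this happens if and only if the local symmetry algebras have the maximal dimension $\dim\g$.
\end{enumerate}
\end{thm}

\begin{thm}\label{neg}
Let $\g^0$ be a regular symbol. The numbers $n_j$ below refer to nilpotent symbols with $\dim A=1$.
\begin{enumerate}
\item Assume that $Ba=0$ for some nonzero $a\in A$ and that the common kernel of $B$ has dimension at least $2$. Alternatively, assume that $n_3=1$, $n_2=0$ and $n_1\ge1$. Then for every pair of finite-dimensional real Lie algebras $\mathfrak k\supset\mathfrak h$ there is a germ of a real-algebraic hypersurface with symbol $\g^0$ that has no invariant Cartan connection of type $(\mathfrak k,\mathfrak h)$.
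\item If $n_3\ge1$ and $n_2+n_3\ge2$, there is a germ of a real-algebraic hypersurface with symbol $\g^0$ that has no invariant adapted Cartan connection.
\item If $(n_1,n_2,n_3)=(0,1,0)$, there is no canonical adapted Cartan connection.
\end{enumerate}
\end{thm}

If $n_3=0$, then $Ba=0$ and the kernel of $B$ has dimension $n_1+n_2$. So the two theorems give the following.

\begin{cor}
Consider a regular symbol with rank one Levi kernel, other than the nilpotent symbol with $(n_1,n_2,n_3)=(0,0,1)$. A canonical adapted Cartan connection exists if and only if the symbol is not nilpotent.
\end{cor}

\section{Calculation of the prolongation of semisimple symbols}\label{algsec}

In this section and the next, $\g^0$ is semisimple.

\subsection{A cubic equation}
For $\lambda\in V^*$ and $\Gamma\in B\otimes V\subset\operatorname{Hom}(S^2V,V)$, put
\begin{gather*}
\Phi_yy'=\Gamma(y,y')+\lambda(y)y'+\lambda(y')y,\qquad(\tr\Gamma)(y)=\tr\Gamma(y,\cdot),\\
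\chi(\lambda,\Gamma)(b,y)=b(y,\Gamma(y,y))+\lambda(y)b(y,y).
\end{gather*}
Let $\f=\ker\chi$. By polarization, $(\lambda,\Gamma)\in\f$ if and only if
\begin{equation}\label{pol}
\Phi_y\cdot b+\lambda(y)b=(by)\circ\Gamma\qquad(y\in V,\ b\in B).
\end{equation}
In that case $\Phi_y$ preserves $B$. Taking $y$ in the common kernel of $B$ shows that $\lambda\in\supp B$.

The Leibniz rule shows that the elements of $\widetilde\g_{1,-1}$ are exactly the maps
\begin{equation}\label{F}
FT=-\lambda,\qquad Fp=-p\circ\Gamma,\qquad(Fy)|_V=\Phi_y,\qquad(Fy)T=\lambda(y)T
\end{equation}
for which every $\Phi_y$ preserves $A$ and $B$. The condition $[F,B]=0$ is \eqref{pol}.

\begin{lem}\label{trace}
There is a $\G$-equivariant $\m\in\operatorname{End}V^*$ with $\tr\Gamma=-\m\lambda$ on $\f$, of one of the following two kinds.
\begin{enumerate}
\item[(a)] $\m$ is a scalar $m$.
\item[(b)] There is an $h$-orthogonal decomposition $V=V_1\oplus V_2\oplus Z$ with $\dim V_1=k>l=\dim V_2\ge1$, such that $A=V_1V_2$ and $B=V_1^*V_2^*$. The operator $\m$ equals $k$ on $V_2^*$ and $l$ on $V_1^*\oplus Z^*$.
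\end{enumerate}
\end{lem}

\begin{proof}
Let $\partial_\Gamma$ be differentiation along the vector field $\Gamma(y,y)$. On $\f$ we have $\partial_\Gamma b=-2\lambda b$ for all quadratic forms $b\in B$. If $\lambda=0$, the components of $\Gamma$ are first integrals, so the flow is $y\mapsto y+t\Gamma(y,y)$. A polynomial automorphism has constant Jacobian, and hence $\tr\Gamma=0$.

Thus $\tr\Gamma=-\m\lambda$ defines $\m$ on the projection $\Lambda\subset V^*$ of $\f$, as a map $\Lambda\to V^*$. It commutes with the stabilizer of $B$, and in particular with every $\Phi_y^t$.

Take two elements $(\lambda,\Gamma)$ and $(\lambda',\Gamma')$ of $\f$. The commutator $[\partial_\Gamma,\partial_{\Gamma'}]$ is differentiation along $2\lambda'\Gamma-2\lambda\Gamma'$, which kills $B$. Applying the commutator directly to $b$ then gives $\lambda'\circ\Gamma=\lambda\circ\Gamma'$. So the symmetric map
\[
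\Delta(\lambda,\lambda')=\lambda'\circ\Gamma+2\lambda\lambda':\ V\to\Lambda,\qquad y\mapsto\Phi_y^t\lambda',
\]
depends only on $\lambda$ and $\lambda'$, and symmetrically on them.

We claim that $\m\Lambda\subset\Lambda$. Put $q=\lambda\circ\Gamma\in B\cap S^2\Lambda$ and $X=-\frac12\Gamma(y,y)-\lambda(y)y$. The operator $\partial_X+\lambda$ sends $1$ to $\lambda$, sends $p\in V^*$ to $-\frac12p\circ\Gamma$, and kills $B$. Exponentiating it shows that the flow of $X$ is
\[
\Psi_t(y)=\frac{y-\frac t2\Gamma(y,y)}{\delta_t(y)},\qquad\delta_t=1+t\lambda-\tfrac{t^2}4q,\qquad\delta_t\cdot(\delta_{-t}\circ\Psi_t)=1.
\]
Thus $\Psi_1$ maps $\{\delta_1\ne0\}$ isomorphically onto $\{\delta_{-1}\neq0\}$. Its Jacobian is a unit of $\C[y][1/\delta_1]$, hence a product of integer powers of the irreducible factors of $\delta_1$. These factors are polynomials in the linear forms from $\Lambda$. The linear term of the Jacobian is $\operatorname{div}X=-\tr\Gamma-(s+1)\lambda$, and the claim follows.

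Equivariance now gives $\Delta(\lambda,\m\lambda')=\m\Delta(\lambda,\lambda')=\Delta(\m\lambda,\lambda')$. Suppose that $\m$ is not scalar on $\Lambda$. For an eigenvalue $m$, the submodules $\Lambda_1=\ker(\m-m)$ and $\Lambda_2=(\m-m)\Lambda$ are nonzero. We have $\Delta(\Lambda_1,\Lambda_2)=0$, so $\Lambda_1\Lambda_2\subset B$.

A submodule $B_1\subset B$ whose support contains a nonzero $\lambda\in\Lambda$ must equal $B$. Indeed, let $b\perp B_1$ and use Lemma \ref{ss}(3). The cubic $\lambda b$ has degree one in the variables from $\supp B_1$, whereas every term of $b(y,\Gamma(y,y))$ has degree zero or two in them. Hence $b=0$.

It follows that $B=\Lambda_1\Lambda_2$. If $\Lambda'=\Lambda_1\cap\Lambda_2$ were nonzero, it would also follow that $B=S^2\Lambda'$. Then $\Lambda\subset\Lambda'\subset\Lambda_1$, and $\m$ would be scalar. So $\Lambda'=0$.

Put $V_i=\Lambda_i^\dagger$, so that $A=V_1V_2$, and let $Z$ be the common kernel of $B$. For $\mu\in\Lambda_1$ and $y_i\in V_i$, condition \eqref{reg} gives $\mu(y_1)\mu(y_2)=0$. Taking $y_1=\mu^\dagger$ shows that $\Lambda_1$ annihilates $V_2$. So $\Lambda_i=V_i^*$ for the decomposition $V=V_1\oplus V_2\oplus Z$.

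For $\lambda\in V_1^*$, the tensor $\Gamma(y,y)=-2\lambda(y)\operatorname{pr}_{V_2}y$ solves $\chi=0$. Thus $\m=\dim V_2$ on $V_1^*$, and likewise $\m=\dim V_1$ on $V_2^*$. The two dimensions differ, because $\m$ is not scalar. Conjugation therefore sends $V_i$ to $V_i^*$, which is $h$-orthogonality. After relabeling the factors and extending $\m$ to $Z^*$, we obtain (b).
\end{proof}

Put $\nu=s+2-2\Re m$ in case (a) and $\nu=s+2-k-l$ in case (b). Define
\[
\Gamma^\lambda=-\nu\sum_\gamma b^\gamma\otimes a_\gamma\lambda,\qquad
t(\beta)=\sum_{i,\gamma}b^\gamma\,\pi\bigl(\beta(e_i,a_\gamma)\bigr)\,e^i\in V^*.
\]
Here $\beta\in\operatorname{Hom}(V\otimes A,S^2V/A)$, and $e_i$, $e^i$ are dual bases. Let $\beta^\lambda(y,a)=\Phi_y\cdot a \bmod A$, where $\Phi$ is built from $(\lambda,\Gamma^\lambda)$. All these maps are $\G$-equivariant.

\begin{lem}\label{kernel}
Suppose that $\lambda\ne0$, $\chi(\lambda,\Gamma^\lambda)=0$ and $t(\beta^\lambda)=0$. Then $\pi(y\,(a\lambda))=0$ for all $y\in V$ and $a\in A$, and $\g_1\ne0$.
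\end{lem}

\begin{proof}
First, $\nu>0$. This is clear in case (b). In case (a), taking the trace of $\Gamma^\lambda$ gives $\nu Q^t\lambda=m\lambda$. So $\nu\le0$ would imply $m\le0$, and then $\nu\ge s+2$.

Let $n\in(A')^\dagger$. By \eqref{Aprime} we have $ana'=-a'na$ for $a,a'\in A$. Hence
\[
\tfrac12\tr\bigl(n(\Phi_y\cdot a)\bigr)=n(y,a\lambda)-\nu\sum_\gamma n(ab^\gamma y,a_\gamma\lambda)=n\bigl((1+\nu Q)y,a\lambda\bigr).
\]
Take an orthonormal basis with $Qe_i=q_ie_i$ and evaluate $t(\beta^\lambda)$ on $\lambda^\dagger$. We get
\[
0=2\sum_{i,\gamma}(1+\nu q_i)\,\bigl|\pi(e_i\,(a_\gamma\lambda))\bigr|^2 .
\]
This proves the first assertion and shows that $\pi(\Phi_y\cdot A)=0$. Since $\Phi_y$ preserves $B$, it preserves $A\oplus A'$ by \eqref{Aprime}. So it preserves $A$, and \eqref{F} defines a nonzero $F\in\widetilde\g_{1,-1}$ with $[F,B]=0$.

It remains to check the second condition in \eqref{g1}. By the graded Jacobson--Morozov theorem, each nonzero $a\in A$ belongs to an $\mathfrak{sl}_2$-triple $(a,[a,b],b)$ with $b\in B$. Since $a^2=0$ on $\g_{-1}$, the element $[a,b]$ has only the eigenvalues $0$ and $-1$ on $V^*$. The covectors satisfying the two equations of the lemma form a submodule, on which $\lambda\mapsto F$ is equivariant. So $F$ is a sum of lowest weight vectors of weights $0$ and $-1$ in the finite-dimensional module $\widetilde\g_1$. Thus $[[F,a],a]=0$, and polarization finishes the proof.
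\end{proof}

\subsection{Proof of part (1) of Theorem \ref{main}}
Let $\mathfrak n$ be the kernel of $\ad T$ on $\g_1$. It is a $\g_0$-module stable under conjugation. By \eqref{F} and Lemma \ref{trace}, $\tr(Ix)=0$ for every $x$ in the ideal $[\mathfrak n,\g_{-1}]$ of $\g_0$. For $a\in A$ this gives $2\tr(xa)=\tr(I[a,x])=0$, so the ideal meets $B$ trivially. By \eqref{F} and conjugation, $\mathfrak n=0$.

Since $T$ commutes with $\g_{-1}$, induction shows that $\ad T$ is injective on all $\g_i$ with $i\ge1$. Hence the second weight takes values in $[-2,2]$, and $(\ad y)^5=0$ for $y\in V$. Commuting this identity five times with $\ad p$, where $p(y)=1$, gives $(\ad T)^5=0$. Therefore $\g_i=0$ for $i\ge9$.

If $\g_1=0$, then $\g=\g^0$. Otherwise $W=[\g_1,T]$ is a nonzero $\g_0$-submodule of $\g_{-1}$. The map $j$ from the proof of Lemma \ref{ss} extends to $\g$ and preserves $W$. So $W$ and its symplectic complement $W^\perp$ are nondegenerate. For $w,w'\in W^\perp$ and $F\in\g_1$, the vector
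\[
[F,[w,w']]=[[F,w],w']+[w,[F,w']]
\]
lies in $W\cap W^\perp=0$. This forces $W^\perp=0$. Every nonzero ideal of $\g$ contains $T$, hence contains $\g_{-1}$, and so is not abelian. Thus $\g$ is semisimple. Any two nonzero ideals meet, so $\g$ is simple.\qed

\section{Proof of parts (2) and (3) of Theorem \ref{main}}\label{geomsec}

The constructions below use only differentiation and linear algebra, and their results do not depend on the local choices made. They are therefore global and canonical.

\subsection{Admissible splittings}
We begin with an analog of the Tanaka--Webster connection \cite{W}. A \emph{splitting} consists of a lift of $E$ to $H$ and a lift of $N$ to $TM/K_\R$. Given a splitting and $X\in H$, define $\nabla_X$ on $\C N$, $\ov E$ and $\ov K$ as the corresponding component of $[X,\cdot]$. Define it on $E$ by requiring the Heisenberg bracket to be parallel. Conjugation extends $\nabla$ to a real partial connection along $D$ on $\C N\oplus E\oplus\ov E$.

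Along $K_\R$, the sum $\nabla+\ad$ is the Bott connection of the Levi foliation. Its flatness says that for sections $v,v'$ of $K$,
\begin{equation}\label{bott}
\nabla_v\ad_{\bar v'}=\ad_{\nabla_v\bar v'},\qquad
\nabla_v\ad_{v'}-\nabla_{v'}\ad_v=\ad_{[v,v']},\qquad
R(\bar v',v)|_E=\ad_v\ad_{\bar v'},
\end{equation}
where $R$ is the curvature of $\nabla$. We identify $K$ with $A$ and $\ov K$ with $B$ by means of $\ad$, and introduce the tensors
\[
\II(a,a')=\nabla_aa'\bmod A,\qquad\beta(y,a)=\nabla_ya\bmod A,\qquad
C(\bar v,y)=(\nabla_y\ad_{\bar v}-\ad_{\nabla_y\bar v})(y,y).
\]
The first is closely related to the modified symbol of \cite{SZ1}, and the last is an analog of the Fubini cubic form. By \eqref{bott}, $\II$ is symmetric and $\nabla_a$ preserves $B$. Differentiating $ba'b\in B$ and using \eqref{Aprime}, we see that $\II$ takes values in $A'$.

Any other splitting has the form $y\mapsto y+\varphi(y)$, $T\mapsto T+\xi+\bar\xi$, with $\varphi:E\to K$ and $\xi\in E$. We encode this change by $\lambda=\bar\xi\in E^*$ and $p\circ\Gamma=\bar\varphi(p)$. For $X\in H$ with class $y\in E$, the definitions give the increments
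\[
\delta\nabla_XT=\lambda(y)T,\qquad\delta\nabla_Xp=-(p\circ\Gamma)y-p(y)\lambda,\qquad\delta\nabla_X|_E=\Phi_y,\qquad\delta\nabla_X\bar v=\bar\varphi(\ad_{\bar v}y).
\]
Together with the first identity of \eqref{bott}, they yield
\begin{equation}\label{var}
\delta C=-3\chi(\lambda,\Gamma),\qquad\delta\beta(y,a)=\Phi_y\cdot a+\II(\varphi(y),a).
\end{equation}

By Lemma \ref{trace} and reductivity, there is an equivariant linear map $\tau$ with $\tau(-3\chi(\lambda,\Gamma))=\tr\Gamma+\m\lambda$. Add the one-form $\ov{\tau(C)}-\tau(C)$ to the partial connection induced on $\det E$. Under a change of splitting, the resulting partial connection changes by the one-form
\begin{equation}\label{gamma}
\eta_0=(s+1-\m)\lambda+\ov{(\m-1)\lambda}.
\end{equation}
In particular it does not depend on the lift of $E$. By \eqref{bott}, its curvature $\rho$ satisfies $\rho(b,a)=\tr(ab)$, which is a nondegenerate pairing of $\ov K$ with $K$.

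Now let $\theta$ be a contact form on a local leaf space $\mathcal N$ of $K_\R$. It determines a splitting: lift $N$ by the Reeb field, and lift $E$ to $\{X\in H:\rho(\ov K,X)=0\}$.

\begin{lem}\label{adm}
The splittings determined by two contact forms differ by a pair of the form $(\lambda,\Gamma^\lambda)$.
\end{lem}

\begin{proof}
We first check that $\m$ is parallel along $K_\R$. Only case (b) needs an argument. For $a\in K$, the operator $\nabla_a$ preserves $B$, and hence preserves $V_1+Z$ and $V_2+Z$. The component of $\II(y_1y_2,y_1'y_2')$ in $V_1Z$ is $y_1'\operatorname{pr}_Z(\nabla_{y_1y_2}y_2')$. Since $k\ge2$, we may take $y_1'$ independent of $y_1$. Symmetry of $\II$ then shows that $\nabla_a$ preserves $V_2$. As $V_2$ and $V_1+Z$ are $h$-orthogonal, $\nabla_{\bar a}$ preserves them too.

The one-form $\lambda+\bar\lambda$ is the restriction to $D$ of the differential of a function on $\mathcal N$. So $(\nabla_b\lambda)(y)=\bar\lambda(by)$. From \eqref{gamma} we obtain
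\[
d\eta_0(b,y)=\bar\lambda\bigl(b(s+1-\m^t)y\bigr)-\ov{(\m-1)\lambda}\,(by)=\nu\bar\lambda(by),
\]
where in case (b) we used $b\m^t+\m b=(k+l)b$. The new lift of $E$ is therefore determined by
\begin{equation}\label{phi}
\tr(\varphi(y)b)=-\nu\bar\lambda(by)\qquad(b\in B).
\end{equation}
The conjugate of this equation is $\Gamma=\Gamma^\lambda$.
\end{proof}

Call a splitting \emph{admissible} if it differs from one of these by $(\lambda,\Gamma^\lambda)$, where $\lambda$ is now an arbitrary section of $E^*$. Admissible splittings are the sections of a canonical affine bundle modeled on $E^*$.

The term in \eqref{var} that contains $\II$ depends on the CR structure and not only on its symbol. The contraction $t$ removes it. Indeed, regard $\bar\lambda$ as a vector in $E$. Then \eqref{phi} gives
\[
t\bigl(\II(\varphi(\cdot),\cdot)\bigr)=-\nu\sum_{\gamma,\gamma'}b^{\gamma'}\,\II(a_\gamma,a_{\gamma'})\,b^\gamma\bar\lambda=0,
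\]
by the symmetry of $\II$ and \eqref{Aprime}. So under a change of admissible splitting,
\begin{equation}\label{var2}
\delta\bigl(C,t(\beta)\bigr)=\bigl(-3\chi(\lambda,\Gamma^\lambda),\,t(\beta^\lambda)\bigr).
\end{equation}

\subsection{The case $\g=\g^0$}
By Lemma \ref{kernel}, the right-hand side of \eqref{var2} is an injective linear function of $\lambda$. Fix an equivariant left inverse. It annihilates $(C,t(\beta))$ for exactly one admissible splitting.

Use this splitting to lift dual frames $e_i$ of $E$ and $e^i$ of $\ov E$. The class of $\frac1s\sum[e_i,e^i]$ modulo the lifted $E\oplus\ov E$ is tensorial and real. It fixes the remaining $K_\R$-component of the lift of $T$. Thus $P^0$ becomes a $G_{0,0}$-structure on $M$, with a soldering form taking values in $\Re(\g_-+A+B)$.

Pull the connection form of $\nabla$ back to $P^0$, and project it to $\Re\g_{0,0}$ along the trace-orthogonal complement. This is possible by Lemma \ref{ss}(2), and gives a partial principal connection along $D$. Two extensions of it to $TM$ differ by $\theta\otimes S$, where $\theta(T)=1$ and $\theta|_D=0$. Their curvature traces $\sum R(e_i,e^i)$ differ by $-sS$. So exactly one extension has zero trace. Its sum with the soldering form is the required Cartan connection.

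\subsection{The case of simple $\g$ with $A\ne S^2V$}\label{simple}
Here we follow the idea of \cite{G2}. We use Tanaka's theorem \cite{T} in the form of \cite[Theorems 3.1.12 and 3.1.14, Proposition 3.3.7]{CS}. Consider a parabolic grading of a real Lie algebra with simple complexification, other than the projective and contact projective gradings. Then $H^1(\g_-,\g)$ vanishes in positive degrees. Every filtered manifold with symbol $\g_-$ and a reduction to $G_0$ has a unique regular Cartan connection with $\partial^*\kappa=0$. The lowest homogeneous component of its curvature $\kappa$ is harmonic. Our $\g$ has a contact grading with $\g_0\neq\mathfrak{csp}(\g_{-1})$, so the theorem applies.

We claim that $A'=0$. On the flat model, $\exp\Re\g_1$ fixes the origin and acts trivially on the symbol there. It permutes the admissible splittings at the origin. It does so transitively, since $[\g_1,T]=\g_{-1}$. Hence \eqref{var2} vanishes for every $\lambda$. In particular $\supp B=V^*$, so $AV^*=V$, and Lemma \ref{kernel} gives $\pi=0$.

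Thus $\II=0$, and the Bott connection takes values in $\Re\g_0$ in frames from $P^0$. Let $G_0$ be the group of graded automorphisms of $\Re\g$. It follows that $P^0$ maps by a local diffeomorphism into a $G_0$-reduction of the contact frame bundle of $\mathcal N$. Pull back Tanaka's Cartan bundle along this map. We get a Cartan connection $\omega$ of type $(\Re\g,P)$ on $M$, which induces the given $K$, $H+\ov K$ and symbol.

It remains to see that it induces $H$. The bundle $H$ is spanned by $K$ and the projections of the fields $\omega^{-1}(y+\psi y)$, for a function $\psi$ with values in $\operatorname{Hom}(V,B)$. Involutivity of $H$ says that $\psi(y)y'-\psi(y')y$ is the $V^*$-component of $\kappa(y,y')$. In bidegree $(1,-3)$, the complex $C^\bullet(\g_-,\g)$ begins with
\[
0\longrightarrow\operatorname{Hom}(V,B)\overset{\partial}{\longrightarrow}\operatorname{Hom}(\Lambda^2V,V^*).
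\]
So $\partial\psi\in\im\partial\cap\ker\partial^*=0$. The vanishing of $H^1$ gives $\psi=0$, and $\omega$ is adapted.

\subsection{The case $A=S^2V$}
Here $A'=0$, and $\f$ consists of the pairs with $\Gamma(y,y)=-\lambda(y)y$. So $m=(s+1)/2$ and $\nu=1$. By Lemma \ref{kernel} and part (1), $\g=\mathfrak{sp}(2s+2,\C)$. Since $\bar\lambda(p)=-p(\xi)$, equation \eqref{phi} reads
\begin{equation}\label{phisp}
\varphi(y)=\xi y\in S^2E.
\end{equation}

On $\mathcal N$ put $L=|N|^{1/2}$ and $\T=J^1L$. This is the bundle underlying the standard tractors of contact projective geometry. The Poisson bracket of the symplectization gives $\T$ a symplectic form $\Omega$, defined up to sign. Let $\T^0$ consist of the jets with zero value, and put $\T^1=(\T^0)^\perp$. Pull $\T$ back to $M$. The jets that vanish to first order along $\ov H$ form a Lagrangian subbundle $\mathcal V\subset\C\T$, with $\mathcal V\cap\ov{\mathcal V}=\C\T^1$.

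Call a symplectic partial connection on $\C\T$ \emph{soldered} if, for $X\in\C D$, the derivative along $X$ lowers the filtration by at most one step, and the induced map $\T^0/\T^1\to L$ is minus evaluation on $X$. These induced maps identify $\g_-$ with the negative part of the graded algebra of $\mathfrak{sp}(\C\T)$. The identification is pulled back from $\mathcal N$.

Take Darboux coordinates $(x,u,p)$ on $\mathcal N$ in which the projection of $\ov H$ is the graph $dp=r\,dx$. The complex symmetric matrix $r$ completes them to coordinates on $M$. The bundle $\ov H$ is spanned by $\ov K=\langle\partial_{\bar r}\rangle$ and the fields
\begin{equation}\label{Xi}
X_i=\partial_{x^i}+p_i\partial_u+\sum_jr_{ij}\partial_{p_j}+\sum_{j\le k}f_{ijk}\partial_{r_{jk}}.
\end{equation}
By involutivity, $f$ is symmetric and holomorphic in $r$.

\begin{lem}\label{partial}
The bundle $\C\T$ has a canonical soldered partial connection along $\ov H$ that preserves $\mathcal V$. In a frame pulled back from $\mathcal N$, its matrix is zero on $\ov K$, and its matrix on each $X_i$ is holomorphic in $r$.
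\end{lem}

\begin{proof}
First let $r$ be real, and let $f$ be any real symmetric function on the Lagrange--Grassmann bundle $J^2(\R^s,\R)$. The distributions $\mathcal E=\langle X_i\rangle$ and $\mathcal K=\langle\partial_r\rangle$ define a filtered structure for the depth three grading $\{\alpha_1,\alpha_{s+1}\}$ of $\mathfrak{sp}(2s+2,\R)$. The theorem quoted in \S\ref{simple} applies to it.

The curvature in homogeneity one has no component with values in degree $-3$. To see this, recall Kostant's theorem \cite[Theorem 3.3.5]{CS}. Each irreducible harmonic component is generated by a vector $e_{\alpha_i}\wedge e_{s_i\alpha_j}\otimes e_{-s_is_j\vartheta}$, where $\vartheta=2\omega_1$ is the highest root. Its values have degree $-3$ only if $s_is_j\vartheta=\vartheta$. This forces $(i,j)=(s+1,s)$ with $s\geq2$, and then the homogeneity is $-1$. Consequently $\kappa(\mathcal K,\cdot)$ has no component of degree $-3$. The same holds for $\kappa$ on two vectors tangent to the contact distribution.

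Let $\widetilde\T$ be the standard tractor bundle, defined locally up to sign. The square of the line bundle $\widetilde\T/\widetilde\T^0$ is $N$. By the first vanishing, the connection induced on it along $\mathcal K$ is the Bott connection. So $\widetilde\T/\widetilde\T^0$ is the pullback of $L$. Extend a tractor to a section that is parallel at the given point, and take the $1$-jet of its projection to $L$. This defines a filtered isomorphism $\widetilde\T\to\T$ that matches the Lagrangian subbundles.

By the second vanishing, the tractor symplectic form and $\Omega$ induce proportional forms on the graded bundle, as they do in the flat case. So the average of the transported connection and its $\Omega$-adjoint is symplectic and soldered. Along $\mathcal E$ it preserves the Lagrangian subbundle.

Tanaka's normalization starts from a coframe that is polynomial in $x,u,p,r,f$, with polynomial inverse, and makes finitely many corrections linear in the curvature. Hence the matrices of our connection on the $X_i$ are universal polynomials in the coordinates and finitely many derivatives of $f$. Their algebraic properties, and their transformation law under a change of Darboux coordinates, are rational identities in $r$ and these derivatives. The identities hold for all real values, and therefore for complex values. Substituting the functions $r$ and $f$ of \eqref{Xi} proves the lemma.
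\end{proof}

Together with its conjugate, this gives a real soldered partial connection on $\T$ along $D$, which we now denote by $\nabla$. We must extend it to $TM$. The usual condition $\sum R(e_i,e^i)=0$ depends on the splitting, because $R(K,\ov H)$ need not vanish. We compensate for this with a second extension, which depends on the splitting at a different rate.

Define a one-form on $\C D$, vanishing on $\ov H+K$, by
\[
\alpha(y)=\sum_iR(ye_i,e^i)\quad(y\in E),\qquad\text{and put}\quad\eta=\alpha+\bar\alpha .
\]
Its values preserve the filtration of $\T$, because the soldering is pulled back from $\mathcal N$. Put $\nabla'=\nabla+\frac2{s+1}\alpha$. Since $\sum_i\ad_{ye_i}e^i=\frac{s+1}2y$, the curvature $R'$ of $\nabla'$ satisfies
\begin{equation}\label{Rprime}
\sum_iR'(ye_i,e^i)=0.
\end{equation}

In the frame $X_i,\partial_p,\partial_r,\partial_{\bar r}$ of $\C D$, equation \eqref{Rprime} expresses the matrices of $\nabla'$ on the $\partial_{p_j}$ as constant linear combinations of $r$-derivatives of its matrices on the $X_i$. So all its matrices are holomorphic in $r$, and $R'(\ov K,\C D)=0$. Together with \eqref{phisp} and \eqref{Rprime}, this shows that the condition $\sum R'(e_i,e^i)=0$ is the same for all admissible splittings. It extends $\nabla'$ canonically to $\C TM$. The real part $\nabla^0$ of this extension is a canonical connection that equals $\nabla+\eta/(s+1)$ on $D$.

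For an admissible splitting $\sigma$, consider two real extensions of $\nabla$. The first, $\nabla^\sigma$, satisfies $\sum R(e_i,e^i)=0$. The second, $\widetilde\nabla^\sigma$, agrees with $\nabla^0$ on the lift of $T$. A change of $\sigma$ adds $\xi+\bar\xi$ to that lift. By \eqref{phisp}, it adds $\eta(\xi+\bar\xi)$ to $\sum R(e_i,e^i)$. Hence
\[
\delta\nabla^\sigma=\frac1s\,\theta\otimes\eta(\xi+\bar\xi),\qquad
\delta\widetilde\nabla^\sigma=\frac1{s+1}\,\theta\otimes\eta(\xi+\bar\xi).
\]
Therefore $(s+1)\widetilde\nabla^\sigma-s\nabla^\sigma$ is a canonical symplectic connection extending $\nabla$.

Let $\mathcal G$ be the bundle of isomorphisms $\Re\g\to\mathfrak{sp}(\T_x)$ that carry $V^*+B+\C\p$ onto the stabilizer of $\mathcal V_x$. It is a principal $P$-bundle, and our connection gives an equivariant $\Re\g$-valued form $\omega$ on it. This form induces the tautological identification on each graded piece of $TM$:
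\begin{itemize}
\item on $K_\R$, because $\mathcal V$ moves along $v\in K$ by $\ad_v$;
\item on $D/K_\R$, because $\nabla$ is soldered;
\item on $N$, because the trace condition forces this for $\nabla'$ and $\nabla^\sigma$, and hence for all the extensions above.
\end{itemize}
So $\omega$ is a Cartan connection. It is adapted because $\mathcal V$ is parallel along $\ov H$. This completes the proof of part (2).

\subsection{Proof of part (3)}
Symmetries preserve the parallelism $\omega$, so their dimension is at most $\dim\g$. In the case of equality, $\kappa$ is locally constant. By equivariance it then has bidegree $(0,0)$. Its only possible components are
\[
V\otimes V^*\to\C T,\qquad A\otimes V^*\to V,\qquad B\otimes V\to V^*,\qquad A\otimes B\to\g_{0,0}.
\]
The first three vanish because $\omega$ is adapted. The last vanishes by the Jacobi identity for the bracket $[\cdot,\cdot]-\kappa$, since $\g_{0,0}$ acts faithfully on $\g_-$. An adapted connection with $\kappa=0$ identifies $M$ locally with the flat model. Finally, $\Re\g$ acts effectively on the flat model, so equality holds there.\qed

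\section{Proof of Theorem \ref{neg}}

\subsection{Hypersurfaces with a prescribed symbol}
A symbol is determined by the pair $(h,A)$. Put $V_0=\supp A$. Its $h$-orthogonal complement $V_0^\perp$ is the common kernel of $B$. By Witt's theorem, only the signature of $h$ and the restriction $h|_{V_0}$ matter.

For small $S\in S^2V$, with associated antilinear operator $\mathsf S$, put
\[
\varrho(z,S)=\Re\,h\bigl((1-\mathsf S)^{-1}z,z\bigr),\qquad z\in V.
\]
This is a form of the defining function of the models in \cite{GKS}. It is invariant under $\mathrm U(h)$. With $p=h(\cdot,(1-\mathsf S)^{-1}z)$ we have $\partial\varrho=p(dz)+\frac12dS(p,p)$. The complex Hessian of $\varrho$ in $z$ is $h_S=h((1-\mathsf S^2)^{-1}\cdot,\cdot)$.

We let $S$ depend on $z$ as well. Take a polynomial immersion $\zeta\mapsto S_0(\zeta)\in S^2V_0$ with $S_0(0)=0$, a tensor $Y\in S^2V$, a covector $\lambda$ vanishing on $V_0$, and an integer $d\ge2$. Consider the germ at the origin of
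\begin{equation}\label{hyp}
\Re w=\rho(z,\zeta):=\varrho(z,S),\qquad S=S_0(\zeta)+\lambda(z)^dY.
\end{equation}
Write $a_\alpha=\partial S_0/\partial\zeta^\alpha$. Since $\rho_z\equiv p\bmod\lambda$, we have $\rho_{\zeta^\alpha}=\frac12a_\alpha(\rho_z,\rho_z)$. Applying $\bar\partial$ shows that the fields
\begin{equation}\label{ker}
v_\alpha=\partial_{\zeta^\alpha}-(a_\alpha\rho_z)\,\partial_z,
\end{equation}
lifted to the hypersurface, span the Levi kernel. Bracketing them with $\partial_{\bar z}$ shows that the symbol is $(\rho_{z\bar z},\langle a_\alpha\rangle)$. On $V_0$, the form $\rho_{z\bar z}$ equals $h_S$.

Two observations allow us to identify this symbol.
\begin{enumerate}
\item[(i)] For small $a\in A$, the pair $(h_a,A)$ is isomorphic to $(h,A)$. Indeed, \eqref{reg} implies that all positive powers of $\mathsf a^2$ lie in the Lie algebra of $\G$. So $(1-\mathsf a^2)^{1/2}$ belongs to $\G$, and it is the required isometry.
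\item[(ii)] If $\mathsf YV_0\subset V_0\cap V_0^\perp$, then $h_{a+cY}=h_a$ on $V_0$ for small $a\in A$ and $c\in\C$. Indeed, the two antilinear operators induce the same map on $V_0/(V_0\cap V_0^\perp)$.
\end{enumerate}

We also use the normal form \cite[Theorem 4.5]{PZ} of a nilpotent symbol with $A=\C a$. The space $V$ is an orthogonal sum of blocks $\langle e_j,f_j,e_j'\rangle$, blocks $\langle c_i,c_i'\rangle$ and lines. The form $h$ is antidiagonal on each block, and after rescaling the basis,
\begin{equation}\label{nf}
a=\sum_{j=1}^{n_3}e_jf_j+\sum_{i=1}^{n_2}c_i^2.
\end{equation}

\subsection{Proof of part (1)}
Let $X$ be a complex formal vector field vanishing at the origin. Define $\operatorname{ord}X$ as the supremum of those $k$ for which every vector in $\ker dX(0)$ is the initial velocity of a complex formal curve along which $X=O(t^k)$.

Choose a maximal set of components of $X$ with independent differentials, and let $\Sigma$ be their smooth zero locus. A curve along which $X=O(t^k)$ agrees modulo $t^k$ with a curve in $\Sigma$. Hence $\operatorname{ord}X$ is the order of vanishing of $X|_\Sigma$.

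The next lemma compares a symmetry with its model by development of curves. For other uses of such a comparison, see \cite{CM}.

\begin{lem}\label{ord}
For every pair $\mathfrak k\supset\mathfrak h$ there is a number $d_0$ with the following property. Let $X$ be a complex linear combination of infinitesimal automorphisms of a Cartan geometry of type $(\mathfrak k,\mathfrak h)$. At any zero of $X$, either $\operatorname{ord}X\le d_0$ or $\operatorname{ord}X=\infty$.
\end{lem}

\begin{proof}
Let $f$ be the value of $\omega$ on the lift of $X$. Formal curves $c$ through a point of the Cartan bundle correspond bijectively to series $y=\omega(\dot c)\in\C\mathfrak k[[t]]$. Along such a curve,
\[
\dot f=[f,y]-\kappa(f,y).
\]
Let $f_0$ solve $\dot f_0=[f_0,y]$ with $f_0(0)=f(0)\in\C\mathfrak h$. The curvature vanishes when one argument lies in $\mathfrak h$. So if either $f$ or $f_0$ is $O(t^k)$ modulo $\C\mathfrak h$, then $f-f_0=O(t^{k+1})$. Thus $\operatorname{ord}X$ equals the order of the field generated by $f(0)$ on the local homogeneous model.

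The Taylor coefficients of that field are linear in $f(0)$. Partition $\C\mathfrak h$ into finitely many Zariski locally closed sets, on each of which the linear part has constant rank and a fixed maximal minor is nonzero. On each set, the Taylor coefficients of the restriction to $\Sigma$ are regular functions. The conditions $\operatorname{ord}\ge k$ therefore define a decreasing sequence of closed subsets, and this sequence stabilizes.
\end{proof}

In \eqref{hyp}, let $S_0$ be a linear parametrization of $A$. Suppose that the symbol of \eqref{hyp} is $\g^0$, and that $n\in\mathfrak{gl}(V)$ and its $h$-adjoint $n^*$ satisfy
\begin{equation}\label{cond}
nV_0=n^*V_0=0,\qquad\lambda n=\lambda n^*=0,\qquad\lambda|_{\ker n}\ne0,\qquad0\ne n\cdot Y\in A,\qquad n^*\cdot Y\in A.
\end{equation}
For $u=n-n^*$ and $u=i(n+n^*)$, unitary invariance of $\varrho$ shows that
\[
(uz)\,\partial_z+\lambda(z)^d\,(u\cdot Y)\,\partial_\zeta
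\]
is a holomorphic symmetry. A complex combination of the two corresponding real fields is
\[
X=(nz)\,\partial_z+\lambda(z)^d(n\cdot Y)\,\partial_\zeta-\ov{(n^*z)\,\partial_z+\lambda(z)^d(n^*\cdot Y)\,\partial_\zeta}.
\]
Here $\Sigma$ is a linear subspace on which $\lambda(z)\not\equiv0$, so $\operatorname{ord}X=d$. By Lemma \ref{ord}, any $d>d_0$ gives the required hypersurface. It remains to find $Y$, $\lambda$ and $n$.

Assume first that $Ba=0$, so that $U=\im a\subset V_0\cap V_0^\perp$. There are independent vectors $y_0\in V_0^\perp$ and $y_1,\dots,y_k\in U$ such that $a=\sum_{i\ge1}y_iu_i$ with $u_i\in U$. If $\dim U\ge2$, take for $y_1,\dots,y_k$ a basis of the kernel of a nonzero $a$-isotropic covector on $U$. If $\dim U=1$, use $\dim V_0^\perp\ge2$. Choose $y_i'$ with $h(y_i',y_j)=\delta_{ij}$ and put
\[
Y=\sum_{i\ge1}y_i'u_i,\qquad n=n^*=\sum_{i\ge1}h(\cdot,y_i)y_i,\qquad\lambda=h(\cdot,y_0).
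\]
Then $n\cdot Y=a$, and \eqref{cond} holds. Since $\mathsf YV_0\subset U$, the symbol is $\g^0$ by (i) and (ii).

Now assume that $a=e_1f_1$, and let $z_0$ span a block of size one. Put
\[
Y=z_0f_1,\qquad n=h(\cdot,z_0)e_1,\qquad\lambda=h(\cdot,e_1).
\]
Then $n\cdot Y$ is a nonzero multiple of $a$ and $n^*\cdot Y=0$, and \eqref{cond} holds again. Since $\mathsf Se_1=0$, we have $h_S(e_1,V_0)=0$. The number $h_S(f_1,f_1)$ has the sign of $h(f_1,f_1)$. Rescaling $f_1$ identifies the symbol with $\g^0$.\qed

\subsection{Proof of part (2)}
With $a$ as in \eqref{nf}, take $Y=0$ and $S_0=\zeta a+\frac12\zeta^2e_1^2$ in \eqref{hyp}. By (ii), applied to $e_1^2$, we have $h_S=h_{\zeta a}$ on $V_0$. The substitution $f_1\mapsto f_1+\zeta e_1$ is an isometry of this form and carries $a$ to $S_0'(\zeta)$. So the symbol is $\g^0$ by (i).

Let $\nabla$ be the partial connection along $K$ from \eqref{bott}, which is defined for any symbol. Since $\rho_{zz}(0)=0$, formula \eqref{ker} gives $\nabla_v\ad_v\equiv e_1^2\bmod a$ at the origin, where $\ad_v=a$.

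Suppose that $\omega$ is an invariant adapted Cartan connection. On vectors lying over $K_\R$, its $\g_{0,0}$-component is invariant under $\exp\Re\g_+$. So it descends to a partial connection $\nabla'$ on $P^0$, for which $A$ is parallel. At the origin, the endomorphism $O=\nabla_v-\nabla'_v$ of $V$ thus satisfies $O\cdot a\equiv e_1^2\bmod a$. Let $\mu$ be the coordinate dual to $e_1$ in the block basis. Evaluating on $(\mu,\mu)$ gives
\begin{equation}\label{one}
\mu(Of_1)=1.
\end{equation}

If $n_3\ge2$, define $nf_1=e_2$ and $nf_2=-e_1$. Otherwise $n_2\ge1$, and we define $nf_1=-2c_1$ and $nc_1=e_1$. Let $n$ vanish on the other basis vectors. In both cases $n\cdot a=0$, $ne_1=0$ and $n^*V_0=0$. So $n-n^*$ and $i(n+n^*)$ generate linear symmetries that fix $v$ at the origin. Hence $O$ commutes with $n^*$. But $\im n^*$ is $\langle f_1,f_2\rangle$ or $\langle f_1,c_1'\rangle$. Therefore $Of_1\in\im n^*\subset\ker\mu$, which contradicts \eqref{one}.\qed

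\subsection{Proof of part (3)}
On $\C\times\R\times\C^2$, with coordinates $(x,u,p,r)$, consider for real $\varepsilon$ the CR structures
\[
\ov H_\varepsilon=\langle L,\partial_{\bar p},\partial_{\bar r}\rangle,\qquad L=\partial_{\bar x}+\varepsilon u\,\partial_x+p\,\partial_u+r\,\partial_p .
\]
Near the origin the Levi kernel is $\langle\partial_r\rangle$, and $\ad_{\partial_r}$ has the Levi-isotropic image $\langle\partial_p\rangle$. So they all have the symbol in question. Let $X_\varepsilon=F\partial_u+2\Re(\xi\partial_x+\phi\partial_p+\psi\partial_r)$, where
\begin{align*}
F&=x\bar x-\tfrac23\varepsilon u(x^2+\bar x^2),&\xi&=\tfrac\varepsilon6(3x\bar x^2-x^3),\\
\phi&=x-\tfrac\varepsilon6(2u\bar x+7px^2+p\bar x^2),&\psi&=\tfrac\varepsilon3(2u-2p\bar x+r\bar x^2-5rx^2).
\end{align*}
Modulo $\varepsilon^2$ we have
\[
L\xi=\varepsilon F,\qquad\phi=LF-pL\bar\xi,\qquad\psi=L\phi-rL\bar\xi,\qquad L\psi=0.
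\]
Thus $X_\varepsilon$ preserves $H_\varepsilon$ modulo $\varepsilon^2$. It vanishes at the origin, where its linear part is
\[
\ell_\varepsilon=2\Re\bigl(x\,\partial_p+\tfrac23\varepsilon u\,\partial_r\bigr).
\]

Suppose that there is a canonical adapted Cartan connection. Choose one of its frames at the origin, smoothly in $\varepsilon$. The time $t$ flow of $X_\varepsilon$ changes the jets of $H_\varepsilon$ by $O(t\varepsilon^2)$. By functoriality and smooth dependence, it moves the $P$-orbit of frames by $O(t\varepsilon^2)$. So in the chosen frame, $\ell_\varepsilon$ agrees modulo $\varepsilon^2$ with the action on $\g/\C\p$ of some $w_\varepsilon\in\p$.

Write $A=\C c^2$ and $B=\C\mu^2$. We claim that an element $w\in\p$ which acts trivially on $N$ and kills $c$ modulo $\C\p$ also kills $T$ modulo $\C\p$. Its degree zero part kills $T$ by assumption. For an element \eqref{F} of $\g_{1,-1}$, the equation $\chi=0$ gives $\mu\circ\Gamma=-\lambda\mu$, so this element kills $T$ as soon as it kills $\mu$. By conjugation, the degree one part of $w$ kills $T$. Finally, $\dim\g_2=1$ by \cite[Theorem 5.3]{PZ}. Hence $\g_2=\g_{2,0}$ and $[\g_2,T]\subset\C\p$. This proves the claim.

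The claim is a linear statement, so it remains true modulo $\varepsilon^2$. The map $\ell_\varepsilon$ acts trivially on $N$ and kills $\langle\partial_p,\partial_r\rangle$, which contains the image of $c$. It should therefore kill the image of $T$ modulo $\varepsilon^2$. But that image has a nonzero $\partial_u$-component, so its image under $\ell_\varepsilon$ has a $\partial_r$-component of exact order $\varepsilon$. This contradiction completes the proof.\qed

\end{document}
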